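# Massive vortices and stable chiral topological order in gauged Chern insulators and Kitaev's honeycomb model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that vortices in the $\mathbb Z_2$-gauged Qi–Wu–Zhang–Hubbard model have an explicit positive mass for every fermion mass and every interaction strength. Throughout the gapped free phase diagram, the gap, the topological degeneracy and the braiding algebra survive all weak gauge-invariant finite-range perturbations, including the electric field. The gap and degeneracy results hold for every Majorana Chern number. For Kitaev's honeycomb model with two equal couplings we prove a uniform vortex mass and, in the non-Abelian phase with a small three-spin term, a stable gap above three ground states.

## 1. Results

### 1.1 Previous work

Bachmann, Goller and Porta [1], building on [2,3], couple the Qi–Wu–Zhang (QWZ) insulator with hopping $t$, mass $m$ and Hubbard interaction $\lambda$ to a $\mathbb Z_2$ gauge field. There is no electric term, so all fluxes are conserved. A chessboard estimate gives a positive vortex mass when
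$$2|m+t|+|\lambda|/2<a_0t,$$
where $a_0\approx0.0669$ is evaluated numerically. In this region, for small $\lambda$, they obtain a gap above four locally indistinguishable ground states. They also construct flux loops obeying $W_2W_1=e^{i\pi\mathcal C/2}W_1W_2$, with Chern number $\mathcal C=1$.

Lieb's flux-phase theorem and its extensions [4,5] identify a minimizing flux, but give no uniform energy cost for defects. For Kitaev's honeycomb model [6], an energy cost proportional to the number of vortices is described as a conjecture in [2]. The authors of [1] know of no proof of a uniform vortex mass or many-body gap for that model.

The standard gap stability theorems treat commuting or frustration-free Hamiltonians [7,8], or ungauged free fermions [9]. The present models belong to neither class. Moreover, a general perturbation creates vortices, and the fermions need not be gapped in a background with vortices.

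### 1.2 The gauge theory

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, with $L\in4\mathbb N$ and $L\ge12$. Write $B_x(r)$ for the box of radius $r$ about $x$. A bound $O(r^{-\infty})$ means $C_Nr^{-N}$ for every $N$. Constants never depend on $L$, on positions or on the background.

Each site carries Majorana operators $\alpha_x^f,\beta_x^f$, $f=1,\dots,\nu$, with square one. For a background of bond signs $\sigma$, define on the Fock space $\mathcal F$
$$
H(\sigma)=\frac i2\sum_{x,f}\Big[-m\,\alpha^f_x\beta^f_x+t\sigma_{x,x+e_2}\alpha^f_x\beta^f_{x+e_2}+\frac t2\sigma_{x,x+e_1}(\alpha^f_x-\beta^f_x)(\alpha^f_{x+e_1}+\beta^f_{x+e_1})\Big]+\sum_xI_x. \tag{1}
$$
Here $t>0$, and $I_x$ is a fixed real polynomial in the operators $\pi_x^f=i\alpha_x^f\beta_x^f$.

The case $\nu=2$, $I_x=-\frac\lambda4\pi_x^1\pi_x^2$ is the model of [1]. Indeed, the orbital rotation $(\tau^1,\tau^2,\tau^3)\mapsto(\tau^3,\tau^1,\tau^2)$ makes the QWZ hopping matrix purely imaginary. Substituting $c_{x,1}=(\alpha_x^1+i\alpha_x^2)/2$ and $c_{x,2}=(\beta_x^1+i\beta_x^2)/2$ then gives (1).

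A *vortex* is a plaquette around which the product of $\sigma$ is $-1$. Let $n(\sigma)$ be the number of vortices, and call $\sigma$ *flat* if $n(\sigma)=0$. Let $E(\sigma)$ be the lowest eigenvalue of $H(\sigma)$ on all of $\mathcal F$, and let $E_*$ be its minimum over flat backgrounds.

**Theorem 1 (vortex mass at all couplings).** For all $\nu\ge1$, $t>0$, $m\in\mathbb R$, all interactions $I$ and all $\sigma$,
$$
E(\sigma)\ge E_*+\mu\,n(\sigma), \tag{2}
$$
where
$$
\mu=\frac{t^7}{(4\pi)^4\rho^6},\qquad \rho=\sqrt{m^2+2t^2}+2\|I_0\|.
$$

No fermion gap is assumed. For the model of [1], $2\|I_0\|=|\lambda|/2$.

Now place a qubit on each bond, with $\hat\sigma^3=\sigma$, and set
$$G_x=(-1)^{\lfloor\nu/2\rfloor}\prod_f\pi_x^f\prod_{y\sim x}\hat\sigma^1_{xy}.$$
The physical space $\mathcal H$ is defined by $G_x=1$ for all $x$. An operator is *gauge invariant* if it commutes with every $G_x$. It is *supported in* $X$ if it involves only sites of $X$ and bonds with both ends in $X$. Since $\prod_xG_x$ is the fermion parity, we have the following standard description [1,3].

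**(F)** The space $\mathcal H$ is an orthogonal sum over gauge orbits of backgrounds. Evaluation at a representative $\sigma$ identifies each summand with one parity subspace of $\mathcal F$, here the even one. A gauge-invariant operator $A$ that is diagonal in $\sigma$ acts there as its fibre $A(\sigma)$.

Let $H_0$ be the operator with fibres (1) and $I=0$. Fix $R\ge1$ and consider
$$
H_s=H_0+sV,\qquad V=\sum_xV_x,
$$
where $V_x$ is self-adjoint, gauge invariant and supported in $B_x(R)$, with $\|V_x\|\le1$. This allows the Hubbard interaction, the electric term $\sum\hat\sigma^1_{xy}$, disorder, and terms that violate charge conservation.

**Theorem 2 (stability).** Let $m\notin\{0,\pm2t\}$. Put $D=3$ if $\nu$ is odd and $|m|<2t$, and $D=4$ otherwise. There are $g,s_0,L_0>0$, depending only on $\nu,m,t,R$, such that the following hold on $\mathcal H$ for $|s|\le s_0$ and $L\ge L_0$.

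1. The lowest $D$ eigenvalues of $H_s$ lie in an interval of length $O(L^{-\infty})$. A gap of at least $g$ separates them from the rest of the spectrum.
2. Let $P_s$ be their spectral projection. For every gauge-invariant $A$ supported in a box of radius $L/64$, there is a number $c(A)$ with
$$\|P_sAP_s-c(A)P_s\|=O(L^{-\infty})\|A\|.$$
3. Let $\nu$ be even. Put $\mathcal C=-\frac\nu2\operatorname{sgn}m$ if $|m|<2t$, and $\mathcal C=0$ otherwise. There are gauge-invariant unitaries $W_1,W_2$ commuting with $P_s$ such that
$$W_2W_1P_s=e^{i\pi\mathcal C/2}W_1W_2P_s+O(L^{-\infty}).$$
Up to an error $O(L^{-\infty})$, $W_j$ is supported within distance $L/16$ of the $j$th fundamental dual cycle.

For $0<|m|<2t$ the Majorana Chern number is $\pm\nu$. Thus Theorem 2 gives a stable gapped model for every value in Kitaev's sixteenfold way.

### 1.3 The honeycomb model

Realize the honeycomb lattice on $\Lambda$ as a brick wall. Call $x$ even if $x_1+x_2$ is even. The bond $(x,x+e_1)$ has type 1 for even $x$ and type 2 for odd $x$. The bond $(x,x+e_2)$ is present only for even $x$, and has type 3. With Pauli matrices $\mathsf s_x^a$ on the sites, let
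$$
H^{\rm K}=-\sum_{\langle xy\rangle}J_a\,\mathsf s^a_x\mathsf s^a_y-\kappa\sum_{\langle xyz\rangle}\mathsf s^a_x\mathsf s^c_y\mathsf s^b_z .
$$
Here $a$ and $b$ are the types of the bonds $xy$ and $yz$, and $c$ is the third type. Kitaev's solution, recalled in Section 6, gives quadratic Hamiltonians $H(\sigma)$. Define $E(\sigma)$, $E_*$ and $n(\sigma)$ as before.

**Theorem 3.** Let $J_1=J_2=1$ and $J_3>0$.

(a) For $\kappa=0$, inequality (2) holds with some $\mu>0$ depending only on $J_3$. If $J_3<2$, it also holds for $|\kappa|\le\kappa_0$, for some $\kappa_0=\kappa_0(J_3)>0$.

(b) Parts 1 and 2 of Theorem 2 hold for $H^{\rm K}+sV$, where the $V_x$ are arbitrary self-adjoint spin operators in $B_x(R)$ of norm at most one, in the following cases:

- $J_3<2$ and $0<|\kappa|\le\kappa_0$, with $D=3$;
- $J_3>2$ and $\kappa=0$, with $D=4$.

This includes the isotropic couplings $J_3=1$.

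**Scope.** Our $\mu$ is valid everywhere, but near $m=-t$ it is much smaller than the numerical constant of [1]. When $D=3$ we do not construct the non-Abelian braid representation. In Theorem 3 the threshold $s_0$ depends on $\kappa$, so a magnetic field applied directly to the gapless model is not covered.

The two main new tools are a strict reflection inequality (Lemma 4) and a relative form bound for gauged free fermions (Proposition 8).

## 2. A strict reflection inequality

Let $\mathcal A_+$ be the algebra generated by an even number of Majorana operators. Adjoin a second, anticommuting set of generators, and let $\Theta$ be the antilinear $*$-automorphism exchanging corresponding generators. Fix distinct generators $\gamma_j\in\mathcal A_+$, $j\in\mathcal J$, called *seam generators*. For $J>0$ and even self-adjoint $H_\pm\in\mathcal A_+$, put
$$
\mathcal V=J\sum_ji\Theta(\gamma_j)\gamma_j,\qquad H=\Theta(H_-)+H_+-\mathcal V,\qquad H^\pm=\Theta(H_\pm)+H_\pm-\mathcal V. \tag{3}
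$$
Let $E,E^\pm$ be the ground-state energies, and write $\mathsf D_\pm A=[A,H^\pm]$.

Reflection positivity [4,5] gives $E\ge\frac12(E^++E^-)$ by the Cauchy–Schwarz inequality. We gain a fixed amount for each place where an anticommutator distinguishes $H^+$ from $H^-$.

**Lemma 4.** Let $q\ge1$ be an integer and $z,b>0$. Let $\xi_1,\eta_1,\dots,\xi_n,\eta_n$ be distinct seam generators. Assume the following for both $\mathsf D=\mathsf D_\pm$.

(a) $\{\mathsf D^p\xi_l,\mathsf D\eta_l\}=0$ for $0\le p<q-1$, and $\{\mathsf D_\pm^{q-1}\xi_l,\mathsf D_\pm\eta_l\}=\pm z_l$, where $z_l$ is a scalar of modulus $z$.

(b) $\|\mathsf D^q\xi_l\|\,\|\mathsf D\eta_l\|\le b$.

(c) For $l\ne l'$, each of $\eta_l$, $\mathsf D^p\xi_l$ ($p<q$) and their reflections anticommutes with each of $\eta_{l'}$, $\mathsf D\eta_{l'}$, $\mathsf D^p\xi_{l'}$ ($p\le q$) and their reflections.

Choose $0<\tau\le z/(2b)$, let $F(u)=\sin^q(\pi u/\tau)$ on $[0,\tau]$, and set
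$$
\epsilon=\frac{Jz\|F\|_2^2}{\|F^{(q)}\|_2\|F'\|_2}.
$$
If $\epsilon\le\frac12$, which holds for small $\tau$, then
$$
E\ge\tfrac12(E^++E^-)+\frac{n\epsilon^2}{2\tau}.
$$

*Proof.* **Step 1: time-ordered traces.** Let $T$ be a multiple of $\tau$. For operators of definite parity and $0<u_1<\dots<u_p<T$, put
$$
\mathcal T_H[A_1(u_1)\cdots A_p(u_p)]=\operatorname{Tr}\big(e^{-u_1H}A_1e^{-(u_2-u_1)H}\cdots A_pe^{-(T-u_p)H}\big).
$$
Extend this to other orders of the times by letting odd symbols anticommute and even symbols commute. Hölder's inequality for Schatten norms gives
$$
|\mathcal T_H[A_1(u_1)\cdots A_p(u_p)]|\le\operatorname{Tr}e^{-TH}\prod_k\|A_k\|. \tag{4}
$$
Away from coinciding times, differentiation in $u_1$ replaces $A_1$ by $[A_1,H]$. If $A_1,A_2$ are odd, the jump as $u_1$ increases through $u_2$ is obtained by replacing $A_1(u_1)A_2(u_2)$ by $-\{A_1,A_2\}(u_2)$.

Let $\mathfrak F$ be the antisymmetric Fock space over $L^2(\mathcal J\times[0,T])$, with squared norm $\sum_p\frac1{p!}\int|v^{(p)}|^2$. For a string $X$ of an even number of time-labelled seam generators, define $v_\pm[X]\in\mathfrak F$ by
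$$
v_\pm[X]^{(p)}(j_1,u_1;\dots;j_p,u_p)=J^{p/2}\,\mathcal T_{H_\pm}[X\gamma_{j_1}(u_1)\cdots\gamma_{j_p}(u_p)].
$$
Here the trace is over the Fock space of $\mathcal A_+$. The norm is finite by (4). We claim
$$
\langle v_-[X],v_+[Y]\rangle=\mathcal T_H[\Theta(X)Y],\qquad \langle v_\pm[X],v_\pm[Y]\rangle=\mathcal T_{H^\pm}[\Theta(X)Y]. \tag{5}
$$
To see this, expand the right sides in the Duhamel series in $\mathcal V$. Terms of odd order $p$ vanish, because the operator in each half is odd. For even $p$, collecting the reflected generators on the left produces the factor $i^p(-1)^{p(p-1)/2}=1$. The trace then factorizes, and $\Theta$ conjugates the first factor. This proves (5).

Write $v_\pm=v_\pm[1]$. In particular,
$$Z:=\operatorname{Tr}e^{-TH}=\langle v_-,v_+\rangle,\qquad Z^\pm:=\operatorname{Tr}e^{-TH^\pm}=\|v_\pm\|^2.$$

**Step 2: test operators on $\mathfrak F$.** Divide $[0,T]$ into windows of length $\tau$. A *cell* $k$ consists of an index $l$ and a window, so there are $N=nT/\tau$ cells.

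Translate $F$ to the window of $k$. Let $\phi_k$ be the normalized function $F^{(q)}$ placed at the seam index of $\xi_l$. Let $\psi_k$ be the normalized function $F'$ placed at the seam index of $\eta_l$. These $2N$ functions are orthonormal. Denote annihilation operators on $\mathfrak F$ by $\mathsf d$, and set
$$
\mathsf B_k=\zeta_l\,\mathsf d(\psi_k)\mathsf d(\phi_k),\qquad O_k=\mathsf B_k+\mathsf B_k^*,\qquad \zeta_l=(-1)^q\bar z_l/z .
$$
Operators belonging to different cells commute. Also $O_k^2$ is a projection, so $\|O_k\|\le1$.

By the definition of $v_\pm[X]$, we have $\mathsf B_kv_\pm[X]=v_\pm[XY_k]$, where
$$
Y_k=\frac{\zeta_l\,\epsilon}{z\|F\|_2^2}\iint F^{(q)}(u)F'(u')\,\xi_l(u)\eta_l(u')\,du\,du'.
$$
Expanding the product and using (5) gives
$$
\Big\langle v_\pm,\prod_k(1\mp\epsilon O_k)v_\pm\Big\rangle=\mathcal T_{H^\pm}\Big[\prod_k\big(1\mp\epsilon Y_k\mp\epsilon\Theta(Y_k)\big)\Big]. \tag{6}
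$$

**Step 3: integration by parts.** Each term of the expanded right side contains at most one of $Y_k$ and $\Theta(Y_k)$. Treat the cells one at a time. In $Y_k$, integrate by parts once in $u'$ and then $q$ times in $u$.

There are no endpoint terms, since $F,\dots,F^{(q-1)}$ vanish at the endpoints. There are no jumps against other cells: either the windows are disjoint, or (c) applies. By $\{\xi_l,\eta_l\}=0$ and (a), the only jump within the cell occurs in the last integration. Therefore $Y_k$ may be replaced by
$$
\frac{(-1)^q\zeta_l\,\epsilon}{z\|F\|_2^2}\Big[\pm z_l\|F\|_2^2-\iint F(u)F(u')\,(\mathsf D_\pm^q\xi_l)(u)\,(\mathsf D_\pm\eta_l)(u')\,du\,du'\Big]=:\pm\epsilon+R_k .
$$
Since $\Theta(H^\pm)=H^\pm$, we may likewise replace $\Theta(Y_k)$ by $\pm\epsilon+\Theta(R_k)$.

Each factor in (6) has now become $1-2\epsilon^2\mp\epsilon R_k\mp\epsilon\Theta(R_k)$. Expand once more and apply (4). Each $R_k$ or $\Theta(R_k)$ contributes at most
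$$\frac{\epsilon\, b\|F\|_1^2}{z\|F\|_2^2}\le\frac{\epsilon\, b\tau}z\le\frac\epsilon2.$$
Hence (6) is at most $Z^\pm(1-\epsilon^2)^N$.

**Step 4: weighted Cauchy–Schwarz.** The operator $\mathsf S=\prod_k(1-\epsilon O_k)$ is positive and invertible, and
$$\mathsf S^{-1}\le(1-\epsilon^2)^{-N}\prod_k(1+\epsilon O_k).$$
Consequently
$$
Z^2\le\langle v_-,\mathsf S^{-1}v_-\rangle\langle v_+,\mathsf Sv_+\rangle\le Z^-Z^+(1-\epsilon^2)^{nT/\tau}.
$$
Take logarithms, divide by $T$, and let $T\to\infty$. ∎

## 3. Proof of Theorem 1

Cut the torus along two horizontal seams into halves $\Lambda^\pm$ of $L/2$ rows each. Let $\vartheta$ be the reflection exchanging them, and define
$$\Theta(\alpha_x^f)=\beta^f_{\vartheta x},\qquad\Theta(\beta_x^f)=\alpha^f_{\vartheta x}.$$
By antilinearity, $\Theta(\pi^f_x)=\pi^f_{\vartheta x}$, and each hopping term of (1) is mapped to the hopping term on the reflected bond, with the same bond sign.

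As in [1], choose a gauge with $\sigma=-1$ on the bonds crossing the lower boundary of $\Lambda^+$, and $\sigma=+1$ on those crossing its upper boundary. The crossing terms are then $-\frac t2i\Theta(\beta^f_x)\beta^f_x$ and $-\frac t2i\Theta(\alpha^f_x)\alpha^f_x$, respectively. Thus $H(\sigma)$ has the form (3) with $J=t/2$.

Moreover $H^\pm=H(\sigma^\pm)$, where $\sigma^\pm$ keeps the seam bonds and reflects the configuration in $\Lambda^\pm$. These backgrounds have no vortices on the seams. If $\sigma$ has $n_0$ vortices on the seams, then
$$
n(\sigma)=\tfrac12\big(n(\sigma^+)+n(\sigma^-)\big)+n_0. \tag{7}
$$

Select at least $n_0/4$ of the seam vortices with horizontal coordinates congruent modulo 4. For a selected vortex, let $x,x+e_1$ be its corners in $\Lambda^+$, and let $\xi,\eta$ be the seam generators of flavour 1 at these sites.

Only the hopping between these two sites contributes to $\{\xi,\mathsf D_\pm\eta\}$. In particular, $[\eta,I_{x+e_1}]$ is odd and supported at $x+e_1$, so it anticommutes with $\xi$. We find
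$$
\{\xi,\mathsf D_\pm\eta\}=\varsigma\, it\,\sigma^\pm_{x,x+e_1},
$$
where the sign $\varsigma$ depends only on the seam. The presence of the vortex means exactly that $\sigma^+_{x,x+e_1}=-\sigma^-_{x,x+e_1}$. So hypothesis (a) of Lemma 4 holds with $q=1$ and $z=t$.

The commutator of a generator with the quadratic part of (1) has norm $\sqrt{m^2+2t^2}$, so (b) holds with $b=\rho^2$. The operators compared in (c) are odd and have disjoint supports.

Take $\tau=t/(2\rho^2)$. Then $\epsilon=Jz\tau^2/\pi^2=t^4/(8\pi^2\rho^4)<\frac12$ and $\epsilon^2/(2\tau)=4\mu$. Lemma 4 gives
$$
E(\sigma)\ge\tfrac12\big(E(\sigma^+)+E(\sigma^-)\big)+\mu n_0. \tag{8}
$$

By (7) and (8), the value of $E-\mu n$ at $\sigma$ is at least the average of its values at $\sigma^\pm$. Among the minimizers of $E-\mu n$, choose one with the fewest vortices. If it had a vortex, we could place a seam through it. Both $\sigma^\pm$ would then be minimizers, and by (7) one of them would have fewer vortices. Hence the minimum is attained at a flat background, which is (2). ∎

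## 4. A relative form bound

In Sections 4 and 5, $I=0$.

### 4.1 The unperturbed spectrum

The four flat gauge orbits correspond to periodic or antiperiodic boundary conditions in each direction. The excitation energies are
$$
\mathcal E(k)=\sqrt{t^2\sin^2k_1+t^2\sin^2k_2+(m-t\cos k_1-t\cos k_2)^2}\ \ge M>0 .
$$
Each flat $H(\sigma)$ has a unique ground state, its *vacuum*, with energy $-\frac\nu2\sum_k\mathcal E(k)$. Since $\mathcal E$ is smooth and periodic, Poisson summation shows that the four vacuum energies differ by $O(L^{-\infty})$.

We determine the parity of the vacua as in [10]. As $m\to+\infty$ they are even, because all $\pi_x^f$ tend to 1. The Hamiltonian splits into blocks labelled by $\{k,-k\}$, and blocks with $k\ne-k$ are gapped for all $m$. The momenta $k\in\{0,\pi\}^2$ occur only in the doubly periodic sector. For each flavour they give two-Majorana blocks with coefficients $m-2t$, $m$, $m$, $m+2t$. That vacuum therefore has parity $\operatorname{sgn}(m^2-4t^2)^\nu$, and the other three are even.

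Thus exactly $D$ vacua are physical. Let $P$ project onto their span in $\mathcal H$. By Theorem 1, the rest of the spectrum of $H_0$ lies at or above $E_*+g_0$, where
$$g_0=\min(\mu,M/2).$$
Fix one physical vacuum $\Omega_0$, with background $\sigma_0$, and write $\omega(A)=\langle\Omega_0,A\Omega_0\rangle$.

### 4.2 Counting excitations

Enumerate all Majorana operators as $\gamma_j$, and put $\gamma(v)=\sum_jv_j\gamma_j$. Write $H(\sigma)=\frac14\sum(h_\sigma)_{jj'}\gamma_j\gamma_{j'}$, with $h_\sigma$ Hermitian and purely imaginary. Then $[H(\sigma),\gamma(v)]=\gamma(h_\sigma v)$. The matrices $h_\sigma$ are uniformly bounded and have finite range.

For an arbitrary background, let $\Pi_\sigma=\mathbf 1(h_\sigma\ge M/2)$. Complex conjugation changes the sign of $h_\sigma$, so $\Pi_\sigma\overline{\Pi}_\sigma=0$. Hence $a^*(v)=\gamma(v)/\sqrt2$, for $v\in\operatorname{Ran}\Pi_\sigma$, are canonical creation operators. With $\delta_j$ the coordinate vectors, put $a_j=a_j^\sigma=a(\Pi_\sigma\delta_j)$. Diagonalizing $H(\sigma)$ gives
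$$H(\sigma)\ge E(\sigma)+\tfrac M2\sum_ja_j^*a_j.$$

Let $q_y$ be the sum of $\sum_{j\text{ at }y}a_j^*a_j$ and the indicator of a vortex with lower left corner $y$. This family is gauge covariant, so it defines a positive operator on $\mathcal H$. By Theorem 1,
$$
H_0-E_*\ge g_0\sum_yq_y. \tag{9}
$$

The $a_j$ need not be quasi-local near vortices. We need locality only away from them. Fix $x$, write $B(r)=B_x(r)$, and let $1_r$ be the one-particle projection onto $B(r)$.

**Lemma 5.** Let $r\le L/8$, and suppose $\sigma$ has no vortex in $B(2r)$. There is a background $\bar\sigma$ in the orbit of $\sigma_0$ that agrees with $\sigma$ in $B(2r)$, and
$$
\|(\Pi_\sigma-\Pi_{\bar\sigma})1_r\|+\|(1-1_r)\Pi_\sigma1_{r/2}\|=O(r^{-\infty}).
$$

*Proof.* Two backgrounds that are flat on a box are gauge equivalent there, which gives $\bar\sigma$.

On a compact interval, a smooth function $\varphi$ is approximated within $O(r^{-\infty})$ by polynomials of degree at most $cr$, for any fixed $c>0$. By finite range, both $(\varphi(h_\sigma)-\varphi(h_{\bar\sigma}))1_r$ and $(1-1_r)\varphi(h_\sigma)1_{r/2}$ have norm $O(r^{-\infty})$.

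Choose smooth $\varphi,\varphi_0$ with values in $[0,1]$ as follows. The function $\varphi$ vanishes below $M/4$ and equals 1 above $3M/4$. The function $\varphi_0$ equals 1 on $[M/4,3M/4]$ and is supported in $(0,M)$. Then $\varphi(h_{\bar\sigma})=\Pi_{\bar\sigma}$ and $\varphi_0(h_{\bar\sigma})=0$. Since $|\mathbf 1_{[M/2,\infty)}-\varphi|\le\varphi_0$,
$$
\|(\Pi_\sigma-\varphi(h_\sigma))1_r\|\le\|\varphi_0(h_\sigma)1_r\|=O(r^{-\infty}).
$$
Both claims follow. ∎

The next lemma compares a vector with the vacuum, with no loss exponential in the size of the support. Its proof uses the familiar rotation between two copies of a Fermi field.

**Lemma 6.** Fix a flat background with vacuum $\Omega$. Let $A$ be an even operator generated by the $\gamma_j$ with $j\in X$. For every $\psi\in\mathcal F$,
$$
\big|\langle\psi,A\psi\rangle-\|\psi\|^2\langle\Omega,A\Omega\rangle\big|\le5\|A\|\,\|\psi\|\sum_{j\in X}\|a_j\psi\|.
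$$

*Proof.* Here $\Pi+\overline\Pi=1$, so $\gamma_j=\sqrt2(a_j+a_j^*)$. Introduce a second, anticommuting copy $\gamma_j',a_j'$, and the vector $\Psi=\psi\otimes\Omega$, which satisfies $a_j'\Psi=0$.

The anti-self-adjoint operator $\mathcal G=\sum_j(a_j^*a_j'-a_j'^*a_j)$ obeys $[\mathcal G,\gamma_j]=-\gamma_j'$ and $[\mathcal G,\gamma_j']=\gamma_j$. Thus $A_\theta=e^{-\theta\mathcal G}Ae^{\theta\mathcal G}$ is even and involves only indices in $X$. At $\theta=\pi/2$ it is $A$ acting on the second copy. By the Leibniz rule and $a'_j\Psi=0$,
$$
\langle\Psi,[\mathcal G,A_\theta]\Psi\rangle=\sum_j\big\langle\Psi,\big(a_j^*[a_j',A_\theta]-[a_j'^*,A_\theta]a_j\big)\Psi\big\rangle .
$$
The identity $\Pi\Pi^{\mathsf T}=\Pi\overline\Pi=0$ and its conjugate give
$$\sum_ja_j^*[a_j'^*,A_\theta]=0,\qquad\sum_j[a_j',A_\theta]a_j=0.$$
We may therefore replace both $a_j'$ and $a_j'^*$ by $\gamma_j'/\sqrt2$ in the preceding sum. Only $j\in X$ then contribute, and the sum is bounded by $2\sqrt2\|A\|\|\psi\|\sum_{j\in X}\|a_j\psi\|$. Integrate over $\theta\in[0,\pi/2]$. ∎

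### 4.3 Removing excitations scale by scale

Let $r_k=2^k$, and let $k_*$ be maximal with $r_{k_*}\le L/8$. For $1\le k\le k_*$, let $\chi_k$ project onto backgrounds with no vortex in $B(2r_k)$. Define
$$
S_k=\Pi_\sigma(1-1_{r_k})\Pi_\sigma\ \text{ on }\operatorname{Ran}\Pi_\sigma,\qquad \Gamma_k=\chi_k\Gamma(S_k),\qquad Q_k=\Gamma_1\cdots\Gamma_k,\qquad Q_0=1 .
$$
Here $\Gamma(S)=\bigoplus_pS^{\wedge p}$ is second quantization on the modes $\operatorname{Ran}\Pi_\sigma$, acting as the identity on the remaining modes.

The $\Gamma_k$ are gauge invariant and satisfy $0\le\Gamma_k\le1$. Also $Q_kP=P$. For $0\le S\le1$ we have $1-\Gamma(S)\le d\Gamma(1-S)$, so
$$
(1-\Gamma_k)^2\le1-\Gamma_k\le\sum_{y\in B(2r_k)}q_y. \tag{10}
$$

**Lemma 7.** If $A$ is gauge invariant and supported in $X=B(r_k/2)$, with $1\le k\le k_*$, then on $\mathcal H$
$$
\|Q_k^*(A-\omega(A))Q_k\|=O(r_k^{-\infty})\|A\|.
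$$

*Proof.* **Step 1: reduction to a diagonal operator.** Expand $A$ in monomials of Majorana and Pauli operators. Each monomial that occurs is gauge invariant, and flips $\sigma$ on a set $\Sigma$ of bonds touching $X$. If it changes a plaquette flux, it vanishes between two factors $\chi_k$.

Otherwise $\Sigma$ meets every plaquette boundary evenly. It also misses two fundamental cycles avoiding $X$. Hence $\Sigma$ is the edge boundary of a set $U$ of sites. Since the complement of $X$ is connected, we can take $U\subset X$. Multiply the monomial by $\prod_{y\in U}G_y$, which equals 1 on $\mathcal H$. The result is diagonal in $\sigma$ and supported in $X$.

Thus $\chi_kA\chi_k=\chi_k\tilde A\chi_k$ on $\mathcal H$, where $\tilde A$ is diagonal, even, gauge invariant and supported in $X$.

Fix $\sigma$ with $\chi_k=1$. By (F), $\tilde A(\sigma)$ has norm at most $\|A\|$ on one parity subspace. Conjugation by a Majorana operator outside $X$ gives the same bound on the other. With $\bar\sigma$ from Lemma 5, we have $\tilde A(\sigma)=\tilde A(\bar\sigma)$, and the expectation of this operator in the vacuum of $\bar\sigma$ is $\omega(A)$.

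**Step 2: the range of $Q_k$ is almost annihilated.** In this fibre $Q_k=\Gamma(S_1\cdots S_k)$. For $j$ in $X$, put
$$u_0=\Pi_\sigma\delta_j,\qquad u_p=S_pu_{p-1}=u_{p-1}-\Pi_\sigma1_{r_p}u_{p-1}.$$
The identity $a(v)\Gamma(S)=\Gamma(S)a(S^*v)$ gives $\|a_j^\sigma Q_k\|\le\|u_k\|$. Now $u_{k-1}=\Pi_\sigma v$, where
$$v=\delta_j-\sum_{p=1}^{k-1}1_{r_p}u_{p-1}$$
is supported in $B(r_k/2)$ and has norm at most $k$. By Lemma 5,
$$
\|u_k\|\le k\,\|(1-1_{r_k})\Pi_\sigma1_{r_k/2}\|=O(r_k^{-\infty}).
$$
Lemma 5 also gives $\|a_j^{\bar\sigma}-a_j^\sigma\|=O(r_k^{-\infty})$. Hence $\|a_j^{\bar\sigma}Q_k\|=O(r_k^{-\infty})$ in this fibre.

Apply Lemma 6 in the background $\bar\sigma$ to $\tilde A(\sigma)$ and $\psi=Q_k\phi$, for unit vectors $\phi\in\mathcal F$. The norm of an operator is at most twice its numerical radius, so the claim follows. ∎

Call a gauge-invariant operator *quasi-local at $x$* if it has norm $O(1)$ and, for every $r\ge1$, lies within $O(r^{-\infty})$ of a gauge-invariant operator supported in $B_x(r)$.

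**Proposition 8.** Let $\Phi_x$ be self-adjoint and quasi-local at $x$, uniformly in $x$. Suppose $[\Phi_x,P]=0$ on $\mathcal H$. Then
$$
\pm\sum_x\big(\Phi_x-\omega(\Phi_x)\big)\le C_1(H_0-E_*)+O(L^{-\infty}).
$$
The constants depend only on the model and the quasi-locality bounds.

*Proof.* Fix $x$ and put $\Phi=\Phi_x-\omega(\Phi_x)$. Let $A_k$ approximate $\Phi$ in $B(r_k/2)$. Lemma 7 at $k=k_*$, together with $Q_kP=P$, gives
$$\|\Phi P\|=\|P\Phi P\|=O(L^{-\infty}).$$
Therefore $\omega(A_k^*A_k)=\|A_k\Omega_0\|^2=O(r_k^{-\infty})$. Applying Lemma 7 to $A_k^*A_k$ yields
$$
\|\Phi Q_k\|\le\varepsilon_k^2\quad(0\le k\le k_*),\qquad\text{with }\varepsilon_k=O(r_k^{-\infty}).
$$
Since $\Phi$ is self-adjoint and the $Q_k$ are contractions,
$$\|Q_p^*\Phi Q_k\|\le\min(\varepsilon_p^2,\varepsilon_k^2)\le\varepsilon_p\varepsilon_k.$$

For a unit vector $\psi\in\mathcal H$, put $\psi_k=(1-\Gamma_{k+1})\psi$ for $0\le k<k_*$, and $\psi_{k_*}=\psi$. Telescoping gives $\psi=\sum_kQ_k\psi_k$. By Cauchy–Schwarz and (10),
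$$
|\langle\psi,\Phi\psi\rangle|\le\Big(\sum_k\varepsilon_k\|\psi_k\|\Big)^2\le C\sum_{k<k_*}\varepsilon_k\sum_{y\in B_x(4r_k)}\langle\psi,q_y\psi\rangle+O(L^{-\infty}).
$$
Sum over $x$. Since $\sum_k\varepsilon_k(8r_k+1)^2$ is bounded, (9) completes the proof. ∎

## 5. Proof of Theorem 2

We combine Proposition 8 with the spectral-flow continuity argument of [7,8,9]. We may assume $0\le s\le1$. Put $g=g_0/2$. Choose a real even Schwartz function $w$ with $\int w=1$ and Fourier transform supported in $(-g,g)$. Define
$$
\mathcal M_s(A)=\int w(u)\,e^{iuH_s}Ae^{-iuH_s}\,du,\qquad K_s=\int w(u)\int_0^ue^{iu'H_s}Ve^{-iu'H_s}\,du'\,du .
$$
Let $\partial_sU_s=iK_sU_s$ with $U_0=1$. These objects are defined on the full space of fermions and bond qubits, and they preserve gauge invariance.

We use the following standard consequence of Lieb–Robinson bounds [11], which needs no gap assumption.

**(Q)** If $A$ is even and supported in $X$, then each of $\mathcal M_s(A)$, $U_s^*AU_s$ and $U_sAU_s^*$ lies within $|X|\,\|A\|\,O(r^{-\infty})$ of an operator supported in the $r$-neighbourhood of $X$. The bound is uniform in $s\in[0,1]$.

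If $A$ is gauge invariant, averaging over the gauge group makes the approximants gauge invariant without enlarging their supports.

**Part 1.** Since $i[H_s,K_s]=\mathcal M_s(V)-V$,
$$
\partial_s(U_s^*H_sU_s)=U_s^*\mathcal M_s(V)U_s. \tag{11}
$$
Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the eigenvalues of $H_s$ on $\mathcal H$. Suppose that $\lambda_{D+1}-\lambda_D\ge g$ throughout $[0,s]$.

For $s'\le s$, the support condition on $\hat w$ implies that each $\mathcal M_{s'}(V_x)$ commutes with $P_{s'}$. By (11), the derivative of $U_{s'}^*H_{s'}U_{s'}$ commutes with its isolated spectral projection $U_{s'}^*P_{s'}U_{s'}$. That projection is therefore constant and equals $P$. Integrating (11),
$$
U_s^*H_sU_s=H_0+s\sum_x\Phi_x,\qquad\Phi_x=\frac1s\int_0^sU_{s'}^*\mathcal M_{s'}(V_x)U_{s'}\,ds'.
$$
Each $\Phi_x$ commutes with $P$. By (Q) it is quasi-local at $x$, uniformly in $s$ and $V$.

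Put $E_s=E_*+s\sum_x\omega(\Phi_x)$. Proposition 8 and the min–max principle give
$$
\lambda_j(s)-E_s=O(L^{-\infty})\quad(j\le D),\qquad\lambda_{D+1}(s)-E_s\ge(1-C_1s)g_0-O(L^{-\infty}),
$$
provided $s\le s_0:=\min(1,1/(4C_1))$. For large $L$, the gap at $s$ is then at least $2g_0/3>g$. This also holds at $s=0$. By continuity of the eigenvalues, the gap cannot fall to $g$ on $[0,s_0]$. This proves part 1, and shows that $P_s=U_sPU_s^*$.

**Part 2.** By (Q), $U_s^*AU_s$ is within $O(L^{-\infty})\|A\|$ of a gauge-invariant operator supported in a box of radius $L/32<r_{k_*}/2$. Apply Lemma 7 with $k=k_*$, and use $Q_{k_*}P=P$.

**Part 3.** For one free QWZ layer, [1, Section S6] constructs gauge-invariant unitaries $W_j^0=\widehat X_j\widehat V_j$. The factor $\widehat X_j$ flips the bonds crossing the $j$th dual cycle. The factor $\widehat V_j$ inserts a twist $\pi$ across that cycle quasi-adiabatically, and its generator is a sum of terms quasi-local along the cycle.

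It is shown there that $W_j^0$ maps flat vacua to flat vacua. Moreover, $W_2^{0*}W_1^{0*}W_2^0W_1^0$ multiplies each flat vacuum by the Berry holonomy around a quarter of the twist torus. This holonomy is $e^{i\pi\mathcal C_1/2}+O(L^{-\infty})$, where $\mathcal C_1=-\operatorname{sgn}m$ for $|m|<2t$ and $\mathcal C_1=0$ otherwise. These statements use only the fermion gap in flat backgrounds, so they hold for all $m\notin\{0,\pm2t\}$.

For $\nu/2$ layers, take $\widehat V_j$ to be the product over the layers. The holonomies multiply, which gives part 3 at $s=0$. For general $s$, set $W_j=U_sW_j^0U_s^*$. The algebra is unchanged, and (Q) gives the localization. ∎

## 6. Proof of Theorem 3

### 6.1 Kitaev's representation

We recall the following from [6]. Write $\mathsf s_x^a=ib_x^ac_x$, with four Majorana operators per site. The spin space is defined by $G_x:=b_x^1b_x^2b_x^3c_x=1$. For a bond $xy$ of type $a$ with $x$ even, put $\sigma_{xy}=ib_x^ab_y^a$. Then $\mathsf s_x^a\mathsf s_y^a=-i\sigma_{xy}c_xc_y$.

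The product of $\sigma$ around a hexagon equals the product of the six spins $\mathsf s_x^a$ on it, where $a$ is the type of the bond leaving the hexagon at $x$. Property (F) holds for the Fock space of the $c_x$, with the allowed parity determined by $\sigma$.

The fibre $H(\sigma)$ is quadratic in the $c_x$, with a gauge-covariant matrix $h_\sigma+\kappa h_\sigma'$ of range two. At $\kappa=0$,
$$
H(\sigma)=i\sum_{\langle xy\rangle,\ x\text{ even}}J_a\sigma_{xy}c_xc_y .
$$
In flat backgrounds the excitation energies are $\mathcal E=\sqrt{|f|^2+\Delta^2}$, where
$$
f=2(J_3+e^{i\theta_1}+e^{i\theta_2}),\qquad\Delta=4\kappa\big(\sin\theta_1-\sin\theta_2+\sin(\theta_2-\theta_1)\big).
$$

The function $f$ has zeros only for $J_3\le2$. They lie at $\pm(\theta_*,-\theta_*)$, with $\cos\theta_*=-J_3/2$, and there $|\Delta|=8|\kappa\sin\theta_*|(1-\cos\theta_*)$. For $J_3<2$ the zeros are nondegenerate. Hence, for $J_3<2$ and $|\kappa|\le1$,
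$$
\mathcal E(\theta)^2\ge c\big(\operatorname{dist}(\theta,\{f=0\})^2+\kappa^2\big). \tag{12}
$$

### 6.2 The vortex mass at $\kappa=0$

Use the horizontal seams and the gauge of Section 3, now with $\Theta(c_x)=c_{\vartheta x}$. The reflection exchanges even and odd sites, and exchanges bond types 1 and 2. Since $J_1=J_2$, the Hamiltonian has the form (3) with $J=J_3$, and $H^\pm=H(\sigma^\pm)$. Equation (7) holds as before.

A hexagon on a seam has three vertices $x,x+e_1,x+2e_1$ in $\Lambda^+$. Take the seam generators $\xi=c_x$ and $\eta=c_{x+2e_1}$. Their sites have exactly one common neighbour, so
$$
\{\xi,\mathsf D_\pm\eta\}=0,\qquad\{\mathsf D_\pm\xi,\mathsf D_\pm\eta\}=-8\,\sigma^\pm_{x,x+e_1}\sigma^\pm_{x+e_1,x+2e_1}.
$$
If the hexagon is a vortex, the two values of the last expression are opposite. So hypotheses (a) and (b) of Lemma 4 hold with $q=2$, $z=8$ and $b$ depending only on $J_3$.

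Select greedily a fixed positive fraction of the seam vortices at mutual distance at least four. Then (c) holds by disjointness of supports. Lemma 4 gives (8) with some $\mu=\mu_0(J_3)>0$, and the last paragraph of Section 3 gives (2).

### 6.3 The vortex mass for small $\kappa$

Let $J_3<2$ and $0<|\kappa|\le1$. The three-spin term does not fit the form (3), so we estimate its effect directly. Put $h=h_\sigma+\kappa h_\sigma'$. The energy $E_\kappa(\sigma)=-\frac14\operatorname{tr}|h|$ is Lipschitz in $\kappa$. The eigenvalues of $h$ can be chosen analytic in $\kappa$, so for almost every $\kappa$,
$$
\partial_\kappa E_\kappa(\sigma)=-\tfrac14\sum_x(h_\sigma'\operatorname{sgn}h)_{xx},\qquad\operatorname{sgn}0:=0. \tag{13}
$$

We approximate the sign function by polynomials. With $\mathsf T_{2r}$ the Chebyshev polynomial, set
$$
w_r(u)=\frac{1-\mathsf T_{2r}(u)/\mathsf T_{2r}(i/r)}{1+r^2u^2},\qquad p_r(u)=\frac{\int_0^uw_r^3}{\int_0^1w_r^3}.
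$$
These are real polynomials of degree at most $6r$. Since $|\mathsf T_{2r}(i/r)|=\cosh(2r\operatorname{arsinh}(1/r))\ge3$, we have
$$\tfrac23\le(1+r^2u^2)w_r(u)\le\tfrac43\quad\text{on }[-1,1].$$
Integrating gives $|\operatorname{sgn}u-p_r(u)|\le C(1+r|u|)^{-5}\le C'w_r(u)^2$ on that interval. Let $\hat h$ be $h$ divided by a uniform bound on its norm. By the spectral theorem and Cauchy–Schwarz,
$$
\big|(\operatorname{sgn}h-p_r(\hat h))_{yx}\big|\le C\big(w_r^2(\hat h)_{xx}\,w_r^2(\hat h)_{yy}\big)^{1/2}. \tag{14}
$$
This also holds on the infinite flat lattice. There, by (12),
$$
w_r^2(\hat h)_{xx}\le C\int_{\mathbb R^2}\frac{d^2\theta}{(1+r^2\kappa^2+r^2|\theta|^2)^2}\le\frac{C'}{r^2(1+r^2\kappa^2)}. \tag{15}
$$

Let $d_x=\min\{L,\,1+\operatorname{dist}(x,\text{vortices})\}$. Take $r=\lfloor cd_x\rfloor$, with $c$ a small constant. For $y$ within distance two of $x$, the polynomial matrix elements in (14) involve only a vortex-free contractible box. Up to a gauge transformation, they equal those of the infinite flat lattice.

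By (14) and (15), the gauge-invariant summand in (13) therefore differs from its infinite flat value by at most $Cd_x^{-2}(1+\kappa^2d_x^2)^{-1}$. If $r=0$, this bound is trivial.

For $d<L$, at most $Cd\,n(\sigma)$ sites have $d_x=d$. Sites with $d_x=L$ contribute $O(1)$ in total. Hence there is a function $e(\kappa)$, independent of $\sigma$, with
$$
|\partial_\kappa E_\kappa(\sigma)-L^2e(\kappa)|\le C(1+n(\sigma))\log(2/|\kappa|).
$$
Let $\sigma_*$ be a flat minimizer at $\kappa=0$. Integrating in $\kappa$ and using Section 6.2,
$$
E_\kappa(\sigma)-E_\kappa(\sigma_*)\ge\mu_0n(\sigma)-C(2+n(\sigma))\,|\kappa|\log(2/|\kappa|).
$$
For $n(\sigma)\ge1$ and small $|\kappa|$, the right side is at least $\mu_0n(\sigma)/2$. Also $E_\kappa(\sigma_*)\ge E_*$, and (2) is trivial for flat $\sigma$. This proves part (a), with $\mu=\mu_0/2$.

### 6.4 Degeneracy and stability

In both cases of part (b), $\mathcal E$ is smooth and strictly positive. As in Section 4.1, the four flat vacuum energies differ by $O(L^{-\infty})$.

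To find the allowed parity, multiply the flux operators of all hexagons between two adjacent rows. Each vertical bond between these rows contributes $(\mathsf s^1\mathsf s^2)_x(\mathsf s^2\mathsf s^1)_y=\mathsf s^3_x\mathsf s^3_y$. Every other site in the two rows contributes $\mathsf s^3$. Taking alternate rows of hexagons, we see that physical vortex-free states satisfy
$$
1=\prod_x\mathsf s_x^3=\prod_{\text{type }3}(-i\sigma_{xy}c_xc_y).
$$
So the allowed parity is that of the vacuum as $J_3\to\infty$. No excitation energy vanishes for $J_3>2$, and therefore all four vacua are physical there.

Now fix $\kappa\ne0$ and decrease $J_3$. The only zero of $\mathcal E$ occurs at $J_3=2$, $\theta=(\pi,\pi)$. This momentum belongs to exactly one of the four boundary conditions. It gives a two-Majorana block whose coefficient $2(J_3-2)$ changes sign. Exactly one vacuum changes parity, so $D=3$ for $J_3<2$.

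Apart from Step 1 of Lemma 7, the proofs of Proposition 8 and of parts 1 and 2 of Theorem 2 used only:

- property (F) and the finite-range, gauge-covariant quadratic fibres;
- the flat-sector gap, splitting and count of physical vacua;
- inequality (2).

All of these have now been established for the honeycomb model.

For Step 1, expand a spin operator supported in $X$ in Pauli strings. Each string is an even monomial in the $b$'s and $c$'s at sites of $X$. It flips $\sigma$ precisely on the bonds for which exactly one of the two $b$'s occurs. If it preserves all fluxes, the same argument gives $U\subset X$ such that its product with $\prod_{y\in U}G_y$ flips no bond. This product still involves only sites of $X$. It is therefore a product of $\sigma$'s on bonds inside $X$ and an even number of $c$'s in $X$, as Step 1 requires.

Hence Proposition 8 holds for $H^{\rm K}$. The argument of Section 5, with the spectral flow taken directly on the spin Hilbert space, proves part (b). ∎
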